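\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RR}{\textup{R}}
\newcommand{\QQ}{\textup{Q}}

\begin{document}

\title[Multiparty complexity of symmetric XOR functions]{Communication complexity of symmetric XOR functions in the number-on-the-forehead model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 68Q11; Secondary 68Q12, 42C10}

\begin{abstract}
We determine, up to logarithmic factors, the quantum number-on-the-forehead complexity of every symmetric XOR function, total or partial, and the randomized complexity of every total one. The bounds are uniform in the number $k$ of players. For the Gap-Hamming problem on $n$ bits the quantum complexity is $1+2^{-k}\sqrt{n}$, again up to logarithms. The lower bounds rest on an exact formula for the norm of a multilinear simplex form with a complex product kernel.
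\end{abstract}

\maketitle

\section{Introduction}
A basic task in distributed computation is to decide a property of the Hamming distance between strings held in different places. Let $n\geq2$, $D\subseteq\{0,1,\ldots,n\}$, and $f\colon D\to\{0,1\}$, and write $|s|$ for the number of nonzero coordinates of $s\in\F^n$. Two players who hold $x_1,x_2\in\F^n$ are promised that $|x_1+x_2|\in D$ and have to evaluate the \emph{symmetric XOR function} $f(|x_1+x_2|)$. It is called \emph{total} if $D=\{0,1,\ldots,n\}$. Shi and Zhang~\cite{sz} found the randomized and quantum communication complexity of all total functions of this kind, up to logarithmic factors. Promise problems were studied by Ghazi, Kamath, and Sudan~\cite{gks} and by Guan, Huang, Yao, and Ye~\cite{ghyy}. The best known of these is the \emph{Gap-Hamming problem}
\begin{equation}\label{eq:ghd}
f_{n,d}(w):=\begin{cases}0&\text{if } w\leq n/2-d,\\ 1&\text{if } w\geq n/2+d.\end{cases}
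\end{equation}
Chakrabarti and Regev~\cite{cr} showed that its randomized complexity is linear in $n$ when $d=\sqrt n$.

We are interested in the \emph{number-on-the-forehead model} of Chandra, Furst, and Lipton~\cite{cfl}. There are now $k\geq2$ players, the input is $x=(x_1,\ldots,x_k)\in(\F^n)^k$, and player $i$ sees every string except $x_i$. The players have to evaluate
\[ f(|\sigma(x)|),\quad\text{where}\quad \sigma(x):=x_1+\cdots+x_k, \]
with error probability at most $1/3$ whenever $|\sigma(x)|\in D$. In a randomized protocol they use public coins and write bits on a common board. The last bit is the answer and the cost is the largest possible number of bits. In a quantum protocol they have private finite-dimensional registers, initially in an arbitrary entangled state that does not depend on $x$, and a common channel of one qubit, initially in the state $|0\rangle$. At each step a prescribed player applies to her register and the channel a unitary operator that depends on what she sees. The answer is obtained by measuring the channel and the cost is the number of steps. We denote the least costs by $\RR_k(f)$ and $\QQ_k(f)$, respectively.

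It is known that the players can cheaply compute $|\sigma(x)|$ modulo $2^{k-1}$; see \cite{acfn} or Lemma~\ref{lemma:shares} below. The difficulty therefore lies in separating congruent weights. We define
\[ \gamma_k(f):=\max\Big\{\frac{\min\{b,n-a\}}{b-a} \,:\, a,b\in D,\ a<b,\ f(a)\neq f(b),\ a\equiv b \ (\textup{mod } 2^{k-1})\Big\}, \]
with $\max\emptyset=0$, and
\[ \beta_k(f):=1+2^{-k}\gamma_k(f). \]
This quantity governs the complexity for any number of players.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $n,k\geq2$ and all $f$ as above
\begin{equation}\label{eq:lower}
\min\{\QQ_k(f),\RR_k(f)\}\geq C^{-1}\beta_k(f)-k
\end{equation}
and
\begin{equation}\label{eq:upper}
\QQ_k(f)\leq C\beta_k(f)\log^3 n,\qquad \RR_k(f)\leq C\beta_k(f)^2\log^4 n.
\end{equation}
If $f$ is total, then also $\RR_k(f)\leq C\beta_k(f)\log^3 n$.
\end{theorem}

Since $\beta_k(f)=1$ whenever $2^{k-1}>n$, the term $-k$ in \eqref{eq:lower} amounts to at most a logarithmic loss. Thus Theorem~\ref{thm:main} identifies the quantum complexity of all these problems, and the randomized complexity of the total ones, within a power of $\log n$. It also shows that their quantum advantage is at most quadratic, up to logarithms. This should be compared with the exponential advantage that Wang, Wu, and Yang~\cite{wwy} recently found for another problem in the same model.

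\begin{corollary}\label{cor:ghd}
For $1\leq d\leq n/2$ and with an absolute constant $C$ we have
\[ \frac{n}{C\,2^k(d+2^k)}-k\leq \QQ_k(f_{n,d})\leq C\Big(1+\frac{n}{2^k(d+2^k)}\Big)\log^3 n. \]
The lower bound also holds for $\RR_k(f_{n,d})$.
\end{corollary}

Let us describe what was known for $k\geq3$. Babai, Nisan, and Szegedy~\cite{bns} proved a lower bound of order $n/4^k$ for the generalized inner product. Efficient protocols for logarithmically many players go back to Grolmusz~\cite{gr} and Babai, G\'al, Kimmel, and Lokam~\cite{bgkl}. The closest predecessor of Theorem~\ref{thm:main} is the work of Ada, Chattopadhyay, Fawzi, and Nguyen~\cite{acfn}. They allow arbitrary inner functions in place of XOR and classify the hard cases when the outer function is a majority, a divisibility test, or NOR. We are not aware of an earlier classification for general $f$. Lee, Schechtman, and Shraibman~\cite{lss} extended discrepancy methods to quantum protocols without prior entanglement. Sherstov~\cite{sh} proved the lower bound $\Omega(\sqrt n/(2^kk))$ for set disjointness, together with a general lifting theorem for approximate degree. For bounded $k$, a bound of order $n/d$ for \eqref{eq:ghd} can also be extracted from that theorem by expanding conjunctions into parities. This reduction loses further exponential factors in $k$, whereas the dependence on $k$ in Corollary~\ref{cor:ghd} is matched by a protocol.

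Our method does not determine the randomized complexity of general promise problems. For instance, when $k\geq3$ and $d=\sqrt n$ it only places $\RR_k(f_{n,d})$ between $\sqrt n/2^k$ and $1+n/4^k$, up to logarithms.

We now turn to the inequality behind \eqref{eq:lower}. For $k\geq1$ and $u\colon\F\to\mathbb{C}$ set
\[ \|u\|_{[k]}:=\max\big\{|u(0)+\omega u(1)| \,:\, \omega\in\mathbb{C},\ \omega^{2^{k-1}}=1\big\}. \]
Call a tuple of functions $A_1,\ldots,A_k$ on $(\F^n)^k$ \emph{admissible} if, for each $i$, the value $A_i(x)$ is a contraction on a finite-dimensional Hilbert space $H_i$ and does not depend on $x_i$.

\begin{theorem}\label{thm:product}
Let $k\geq1$ and $u_1,\ldots,u_n\colon\F\to\mathbb{C}$. For every admissible tuple we have
\begin{equation}\label{eq:product}
\bigg\|2^{-(k-1)n}\sum_{x\in(\F^n)^k}\Big(\prod_{j=1}^n u_j(\sigma(x)_j)\Big)A_1(x)\otimes\cdots\otimes A_k(x)\bigg\|\leq\prod_{j=1}^n\|u_j\|_{[k]}.
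\end{equation}
Equality is attained by suitable scalar functions $A_i$ of modulus one.
\end{theorem}

The proof doubles one variable at a time with the Cauchy--Schwarz inequality, as in \cite{bns}. Viola and Wigderson~\cite{vw} exploited the multiplicativity of such arguments, and an operator version was used by Bannink, Bri\"et, Buhrman, Labib, and Lee~\cite{bbbll}. The point here is that the seminorms $\|\cdot\|_{[k]}$ reproduce themselves under doubling with no loss. As a consequence, the acceptance probability of a protocol on randomly biased inputs extends to complex biases with a bound independent of $n$. The two-constants theorem turns this bound into an estimate on the frequencies that the protocol can produce.

The same reasoning gives a bound for arbitrary protocols. If $P(x)$ is the probability that a protocol answers $1$ on the input $x$, write
\begin{equation}\label{eq:fiber}
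q(s):=2^{-(k-1)n}\sum_{x:\,\sigma(x)=s}P(x),\qquad \widehat q(S):=2^{-n}\sum_{s\in\F^n}q(s)\prod_{j\in S}(-1)^{s_j}.
\end{equation}

\begin{corollary}\label{cor:growth}
For every randomized or quantum protocol of cost $c\geq1$ and every $\ell\geq1$ we have
\[ \max_{z\in[-1,1]^n}\Big|\sum_{|S|=\ell}\widehat q(S)\prod_{j\in S}z_j\Big|\leq e\,(2^{k+1}c)^\ell. \]
\end{corollary}

For two classical players, stronger estimates and their relation to the Gap-Hamming problem can be found in the paper by Girish, Sinha, Tal, and Wu~\cite{gstw}. For polynomials over $\F$, Chattopadhyay, Hatami, Hosseini, and Lovett~\cite{chhl} obtained dimension-free Fourier bounds by an induction on the degree that is a close relative of our induction on $k$. See \cite{chlltv} for recent progress in that setting.

In Section~\ref{sec:forms} we state two propositions, one for the lower and one for the upper bounds, and prove Theorem~\ref{thm:product}. The propositions are established in Sections~\ref{sec:smooth} and~\ref{sec:count}. Section~\ref{sec:protocols} deduces Theorem~\ref{thm:main} and the corollaries.

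\section{Forms on the discrete cube, product kernels}\label{sec:forms}
The notation $A\lesssim B$ means that $A\leq CB$ with an absolute constant $C$. In particular, no implicit constant depends on $k$. We write $A\sim B$ for $A\lesssim B\lesssim A$ and $\mathbb{E}$ for uniform averages over finite sets. From now on
\[ m:=2^{k-1}, \]
congruences are taken modulo $m$, and $\omega$ ranges over the $m$-th roots of unity. Note that
\begin{equation}\label{eq:sector}
\max_\omega|1+\omega t|=|1+t|\quad\text{if}\quad |\arg t|\leq\pi/m.
\end{equation}

\begin{proposition}\label{prop:smooth}
Let $k\geq2$, let $a\geq0$ be an integer, and put $N=2a+m$. Suppose that $\varphi\colon\{0,1,\ldots,N\}\to[0,1]$ and $\Gamma\geq1$ satisfy
\begin{equation}\label{eq:generating}
\bigg|\sum_{w=0}^N\binom Nw\varphi(w)t^w\bigg|\leq\Gamma\max_\omega|1+\omega t|^N
\end{equation}
for all $t\in\mathbb{C}$. Then
\[ |\varphi(a+m)-\varphi(a)|\lesssim\frac{m^2\log(em\Gamma)}{N}. \]
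\end{proposition}

\begin{proposition}\label{prop:count}
Let $k\geq2$, $m\leq n$, $0<\varepsilon\leq1$, and $r\geq0$, and write $w=|\sigma(x)|$. On every input, each of the following tasks can be performed with success probability at least $9/10$.
\begin{enumerate}
\item[(a)] Find a number within $\varepsilon w$ of $w$, either by a quantum protocol of cost $\lesssim(1+(\varepsilon m)^{-1})\log^3n$ or by a randomized protocol of cost $\lesssim(1+(\varepsilon m)^{-1})^2\log^4n$.
\item[(b)] Either find $w$ or correctly report that $w>r$, by a randomized protocol of cost $\lesssim(1+r/m^2)\log^3n$.
\end{enumerate}
\end{proposition}

\subsection{Counting modulo $2^{k-1}$}
The following standard identity supplies both the extremizers in Theorem~\ref{thm:product} and the basic step of our protocols. The phases it produces are nonclassical polynomials; their role as an obstruction to correlation bounds was pointed out by Bhowmick and Lovett~\cite{bl}.

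\begin{lemma}\label{lemma:shares}
There are functions $p_1,\ldots,p_k\colon\{0,1\}^k\to\mathbb{Z}$ such that $p_i(b)$ does not depend on $b_i$ and $p_1(b)+\cdots+p_k(b)$ is congruent to the parity $b_1\oplus\cdots\oplus b_k\in\{0,1\}$.
\end{lemma}

\begin{proof}
The parity equals
\[ \frac12\Big(1-\prod_{i=1}^k(1-2b_i)\Big)=\sum_{\emptyset\neq I\subseteq\{1,\ldots,k\}}(-2)^{|I|-1}\prod_{i\in I}b_i. \]
The term with $|I|=k$ is divisible by $m$. Assign every other term to the smallest $i\notin I$.
\end{proof}

Consequently, for any publicly known set of coordinates, the players can find modulo $m$ the weight of $\sigma(x)$ on that set using at most $k^2$ bits. Player $i$ announces the residue of the sum of $p_i(x_{1,j},\ldots,x_{k,j})$ over all coordinates $j$ in the set.

\subsection{Proof of Theorem~\ref{thm:product}}
For $u\colon\F\to\mathbb{C}$ and $h\in\F$ let $\Delta_hu(s):=u(s)\overline{u(s+h)}$.

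\begin{lemma}\label{lemma:doubling}
If $k\geq2$, then $\|\Delta_0u\|_{[k-1]}+\|\Delta_1u\|_{[k-1]}=\|u\|_{[k]}^2$.
\end{lemma}

\begin{proof}
The first term equals $|u(0)|^2+|u(1)|^2$. Put $\zeta=\overline{u(0)}u(1)$. The numbers $\omega^2$ run over all $(m/2)$-th roots of unity, and the set of $m$-th roots of unity is closed under negation. Hence the second term equals
\[ \max_\omega|\overline\zeta+\omega^2\zeta|=\max_\omega2|\operatorname{Re}(\omega\zeta)|=\max_\omega2\operatorname{Re}(\omega\zeta). \]
The sum of the two is $\max_\omega|u(0)+\omega u(1)|^2$.
\end{proof}

Let $T$ be the operator in \eqref{eq:product} and let $U(s):=\prod_ju_j(s_j)$. We argue by induction on $k$. If $k=1$, then $A_1$ is constant and $T=A_1\prod_j(u_j(0)+u_j(1))$, so the claim holds.

For $k\geq2$ write $x=(y,z)$ with $y\in(\F^n)^{k-1}$ and $z\in\F^n$, and let $\sigma(y)=y_1+\cdots+y_{k-1}$. Then $T=\mathbb{E}_y\,B(y)\otimes A_k(y)$, where
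\[ B(y):=\sum_zU(\sigma(y)+z)\bigotimes_{i<k}A_i(y,z). \]
Since $A_k(y)$ is a contraction, every unit vector $\psi$ satisfies
\[ \|T\psi\|^2\leq\mathbb{E}_y\|(B(y)\otimes I)\psi\|^2\leq\|\mathbb{E}_yB(y)^*B(y)\|. \]
Expanding the last average, we find that it equals
\[ \sum_{h\in\F^n}\mathbb{E}_z\bigg[2^{-(k-2)n}\sum_y\Big(\prod_{j=1}^n\Delta_{h_j}u_j(\sigma(y)_j+z_j)\Big)\bigotimes_{i<k}A_i(y,z+h)^*A_i(y,z)\bigg]. \]
For fixed $h$ and $z$ the operators $A_i(y,z+h)^*A_i(y,z)$ form an admissible $(k-1)$-tuple. Also, $\|v\|_{[k-1]}$ is unchanged when the two values of $v$ are swapped. The induction hypothesis and Lemma~\ref{lemma:doubling} therefore give
\[ \|T\|^2\leq\sum_{h\in\F^n}\prod_{j=1}^n\|\Delta_{h_j}u_j\|_{[k-1]}=\prod_{j=1}^n\|u_j\|_{[k]}^2. \]

To obtain equality, choose $\omega_j$ attaining the maximum in $\|u_j\|_{[k]}$ and take
\[ A_i(x)=\prod_{j=1}^n\omega_j^{p_i(x_{1,j},\ldots,x_{k,j})}. \]
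Each $s\in\F^n$ has $2^{(k-1)n}$ preimages under $\sigma$, so $T=\prod_j(u_j(0)+\omega_ju_j(1))$ by Lemma~\ref{lemma:shares}.

\section{Proof of Proposition~\ref{prop:smooth}}\label{sec:smooth}
Put $L:=\log(em\Gamma)\geq1$ and $\tau:=2mL$. We may assume that
\begin{equation}\label{eq:largeN}
N\geq64m^2L,
\end{equation}
as otherwise the claim follows from $0\leq\varphi\leq1$. Define $\phi(w):=2^{-N}\binom Nw\varphi(w)$ for $0\leq w\leq N$ and extend it by zero to all integers. Then $0\leq\phi\lesssim N^{-1/2}$. The points $a$ and $a+m$ lie symmetrically about $N/2$ and $m\leq\sqrt N$, so $\binom Na=\binom N{a+m}\sim2^NN^{-1/2}$. It thus suffices to show
\begin{equation}\label{eq:goal}
|\phi(a+m)-\phi(a)|\lesssim m\tau N^{-3/2}.
\end{equation}

Let $G(t)$ denote the polynomial in \eqref{eq:generating} and consider
\[ g(z):=\frac{m}{(1+e^z)^N}\sum_{w\equiv a}\binom Nw\varphi(w)e^{wz}=\sum_\omega\omega^{-a}\frac{G(\omega e^z)}{(1+e^z)^N}. \]
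This function is holomorphic near the strip $|\operatorname{Im}z|\leq\pi/m$. By \eqref{eq:sector} and \eqref{eq:generating} we have $|g|\leq m\Gamma\leq e^L$ on the strip.

A better bound holds for real $z$ with $|z|\leq1/m$. Let $X$ be a binomial random variable with parameters $N$ and $e^z/(1+e^z)\in[1/3,2/3]$. Then $0\leq g(z)\leq m\,\mathbb{P}(X\equiv a)$. Fix a mode of $X$. If $w\equiv a$ is at distance at least $m$ from the mode, then by unimodality $m\,\mathbb{P}(X=w)$ is at most the probability of the block of $m$ consecutive integers that starts at $w$ and extends towards the mode. These blocks are disjoint, and at most two values $w\equiv a$ remain. Hence
\[ g(z)\leq1+2m\max_w\mathbb{P}(X=w)\lesssim1+mN^{-1/2}\lesssim1. \]

Lemma~\ref{lemma:twoconstants} from the Appendix, applied on the disc $|z|\leq1/m$ to a constant multiple of $g$, gives $|g(z)|\lesssim e^{\tau|\operatorname{Im}z|}$ for $|z|\leq1/(2m)$. We deduce that for all $|\theta|\leq\pi/m$
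\begin{equation}\label{eq:type}
|g(i\theta)|\lesssim e^{\tau|\theta|},\qquad |g(i\theta)-g(-i\theta)|\lesssim\tau|\theta|e^{\tau|\theta|}.
\end{equation}
Indeed, for $|\theta|\geq1/(2m)$ the first estimate follows from $|g|\leq e^L$. The second one follows from the first if $|\theta|\geq1/\tau$. For smaller $\theta$ it follows from the Schwarz lemma applied to $g(z)-g(-z)$ on the disc $|z|\leq1/\tau$.

By the definition of $g$,
\begin{equation}\label{eq:series}
\Phi(\theta):=m\sum_{w\equiv a}\phi(w)e^{i(w-N/2)\theta}=g(i\theta)\cos^N(\theta/2).
\end{equation}
The exponentials in this sum are orthogonal on $[-\pi/m,\pi/m]$, and so
\begin{equation}\label{eq:inversion}
\phi(a+m)-\phi(a)=\frac1{\pi i}\int_{-\pi/m}^{\pi/m}\Phi(\theta)\sin(m\theta/2)\,d\theta.
\end{equation}
We use $0\leq\cos(\theta/2)\leq e^{-\theta^2/8}$ and distinguish two cases.

If $\tau\leq\sqrt N$, we note that only the odd part of $g(i\theta)$ contributes to \eqref{eq:inversion}. By \eqref{eq:type} the integral is bounded by a constant times
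\[ m\tau\int_{\mathbb{R}}\theta^2e^{\sqrt N|\theta|-N\theta^2/8}\,d\theta\lesssim m\tau N^{-3/2}. \]

If $\tau>\sqrt N$, we put $\theta_0:=16\tau/N$, so that $2\theta_0\leq1/m$ by \eqref{eq:largeN}. Fix a smooth function $\chi\colon\mathbb{R}\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Split \eqref{eq:inversion} using the factors $1-\chi(\theta/\theta_0)$ and $\chi(\theta/\theta_0)$. For $\theta_0\leq|\theta|\leq\pi/m$ we have $|\Phi(\theta)|\lesssim e^{-N\theta^2/16}$ by \eqref{eq:type}. The first part is therefore bounded by a constant times
\[ m\int_{\mathbb{R}}|\theta|e^{-N\theta^2/16}\,d\theta\lesssim\frac mN\leq m\tau N^{-3/2}. \]
In the second part we insert the series \eqref{eq:series} and obtain
\[ \frac m{\pi i}\sum_{w\equiv a}\phi(w)\kappa(w-N/2),\qquad \kappa(v):=\int_{\mathbb{R}}\sin(m\theta/2)\chi(\theta/\theta_0)e^{iv\theta}\,d\theta. \]
The function $\xi\mapsto\sin(m\theta_0\xi/2)\chi(\xi)$ and its first two derivatives are $O(m\theta_0)$. Two integrations by parts give $|\kappa(v)|\lesssim m\theta_0^2(1+\theta_0|v|)^{-2}$. Summing over a progression of step $m$ yields $\sum_{w\equiv a}|\kappa(w-N/2)|\lesssim\theta_0$. Hence the second part is $O(m\theta_0N^{-1/2})=O(m\tau N^{-3/2})$. This proves \eqref{eq:goal}.

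\section{Proof of Proposition~\ref{prop:count}}\label{sec:count}
The plan is to split the coordinates into random buckets whose weights fluctuate by less than $m$, so that each weight can be recovered from its residue. The right number of buckets is found by geometric subsampling, a device that goes back to Flajolet and Martin~\cite{fm}. Since $m\leq n$, we have $k\lesssim\log n$. Set
\[ J:=\lceil\log_2n\rceil,\qquad \eta:=\sqrt{\log(200n)},\qquad K:=\max\Big\{\frac m{48\eta},\,6\eta\Big\}. \]

Using public coins, label each coordinate with an independent uniform string of $J$ bits. For a binary string $\alpha$ of length $j\leq J$, let $B_\alpha$ be the set of coordinates whose label begins with $\alpha$, and let $X_\alpha$ be the weight of $\sigma(x)$ on $B_\alpha$. This is a binomial random variable with mean $\lambda_j:=2^{-j}w$. The Chernoff bounds, together with the inequality $y\log(y/\lambda)-y+\lambda\geq(\sqrt y-\sqrt\lambda)^2$, show that
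\begin{equation}\label{eq:good}
\big|\sqrt{X_\alpha}-\sqrt{\lambda_j}\big|\leq\eta
\end{equation}
fails with probability at most $2e^{-\eta^2}$. There are fewer than $4n$ strings $\alpha$, so with probability at least $24/25$ the estimate \eqref{eq:good} holds for all of them. We verify correctness on this event. The bounds on the cost will hold regardless of it.

\begin{lemma}\label{lemma:bucket}
Let $\rho\in[0,2K]$ and $\alpha$ be publicly known and suppose that $|\sqrt{X_\alpha}-\rho|\leq3\eta$. Then $X_\alpha$ lies in an interval $I_\rho$ of length $24\eta K$, depending only on $\rho$, and it can be computed deterministically with $O(\log^2n)$ bits.
\end{lemma}

\begin{proof}
The number $X_\alpha$ lies between $\max\{\rho-3\eta,0\}^2$ and $(\rho+3\eta)^2$. These bounds differ by at most $\max\{12\eta\rho,36\eta^2\}\leq24\eta K$. If $K=m/(48\eta)$, then $24\eta K=m/2$. In that case $X_\alpha$ is determined by its residue, which Lemma~\ref{lemma:shares} provides.

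Otherwise $K=6\eta$ and $X_\alpha\leq(15\eta)^2$. A union bound for a random matrix shows that there is a linear map from $\F^n$ to a space of dimension $O(\eta^2\log n)$ that is injective on vectors of weight at most $(15\eta)^2$. Player $2$ announces the image of the restriction of $x_1$ to $B_\alpha$. Player $1$ adds the images of the restrictions of $x_2,\ldots,x_k$, recovers $\sigma(x)$ on $B_\alpha$, and announces its weight.
\end{proof}

Let $Y_j:=\sqrt{X_\alpha}$, where $\alpha$ consists of $j$ zeros. The players compute $Y_J,Y_{J-1},\ldots$ in turn. Since $\lambda_J\leq1$, Lemma~\ref{lemma:bucket} with $\rho=0$ gives $Y_J$. By \eqref{eq:good},
\[ |Y_{j-1}-\sqrt2\,Y_j|\leq(1+\sqrt2)\eta\leq3\eta. \]
Thus, as long as $j>0$ and $\sqrt2\,Y_j\leq K$, the lemma with $\rho=\sqrt2\,Y_j$ gives $Y_{j-1}$. This stage costs $O(\log^3n)$ bits. If it reaches $j=0$, then $w=Y_0^2$ is known and both tasks are done.

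Otherwise it stops at some $j>0$ with $K/\sqrt2<Y_j\leq K+3\eta\leq2K$. Using \eqref{eq:good} and $\eta\leq K/6$ we get
\begin{equation}\label{eq:mean}
\lambda_j\geq K^2/4.
\end{equation}
Moreover, Lemma~\ref{lemma:bucket} now applies with $\rho=Y_j$ to every $\alpha$ of length $j$. The mean of these $2^j$ numbers $X_\alpha$ is exactly $\lambda_j$.

\begin{proof}[Proof of \textup{(a)}]
By \eqref{eq:mean} it is enough to approximate this mean within $\varepsilon K^2/4$. After rescaling $I_\rho$ to $[0,1]$, the required accuracy becomes
\[ \delta:=\frac{\varepsilon K}{96\eta}\gtrsim\frac{\varepsilon m}{\log n}. \]
By Chebyshev's inequality, $O(1+\delta^{-2})$ uniformly chosen buckets suffice with probability at least $19/20$. This gives the randomized protocol.

For the quantum protocol we use amplitude estimation of Brassard, H{\o}yer, Mosca, and Tapp~\cite[Theorem 12]{bhmt} in the following form: the mean of a list of numbers from $[0,1]$ can be found within $\delta$, with probability at least $19/20$, using $O(1+\delta^{-1})$ quantum queries to the list. Player $1$ runs this algorithm and the queries are simulated as in Buhrman, Cleve, and Wigderson~\cite{bcw}. In the first case of Lemma~\ref{lemma:bucket}, a register holding $\alpha$ and an accumulator modulo $m$ visit all players, each of whom adds her share. Player $1$ decodes $X_\alpha$, and a second round clears the accumulator. In the second case the same is done between players $1$ and $2$, with the accumulator holding the image under the linear map. Either way a query costs $O(\log^2n)$ steps.

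In the preliminary stage player $1$ can keep the results and pass the current value of $j$ to the others, so this stage takes $O(\log^3n)$ steps. The public coins are supplied by the shared state. The total probability of failure is at most $1/25+1/20<1/10$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
If $2^j\leq4r/K^2$, the players compute all $2^j$ numbers $X_\alpha$ and add them. This costs $O(rK^{-2}\log^2n)=O(rm^{-2}\log^3n)$ bits. Otherwise $w=2^j\lambda_j>r$ by \eqref{eq:mean}, and they report this.
\end{proof}

\section{Protocols, deriving Theorem~\ref{thm:main} from Theorem~\ref{thm:product}}\label{sec:protocols}

\subsection{Lower bounds}
Consider a protocol of cost $c$ and define $q$ by \eqref{eq:fiber}. We claim that
\begin{equation}\label{eq:protocol}
\Big|\sum_{s\in\F^n}q(s)\prod_{j=1}^nu_j(s_j)\Big|\leq4^c\prod_{j=1}^n\|u_j\|_{[k]}
\end{equation}
for all $u_1,\ldots,u_n\colon\F\to\mathbb{C}$.

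In the randomized case we fix the coins. There are at most $2^c$ transcripts, and the indicator of the set of inputs that produce a given one is a product of admissible scalar functions. So Theorem~\ref{thm:product} applies, and we then average over the coins.

In the quantum case we use the decomposition of Yao and Kremer~\cite{kr}. Expand the channel in its standard basis after each step. If $\psi$ is the shared state, then the final state is
\[ \sum_{\pi\in\{0,1\}^c}\big(A_1^\pi(x)\otimes\cdots\otimes A_k^\pi(x)\big)\psi\otimes|\pi_c\rangle. \]
Here $A_i^\pi(x)$ is a product of blocks of the unitary operators applied by player $i$, so these functions are admissible. Hence $P(x)$ is a sum of at most $4^c$ terms of the form
\[ \Big\langle\psi,\Big(\bigotimes_{i=1}^kA_i^{\pi'}(x)^*A_i^\pi(x)\Big)\psi\Big\rangle, \]
and Theorem~\ref{thm:product} gives \eqref{eq:protocol} again.

Let $\varphi(w)$ be the average of $q$ over all strings of weight $w$. Averaging over permutations of the coordinates shows that \eqref{eq:protocol} also holds with $\varphi(|s|)$ in place of $q(s)$. Fix $0\leq w\leq n-m$ and put
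\[ v:=\min\{w,n-w-m\},\qquad N:=2v+m\leq n. \]
Take $(u_j(0),u_j(1))=(1,t)$ for $j\leq N$. For $j>N$ take the pair $(1,0)$ if $v=w$, and the pair $(0,1)$ otherwise. In the latter case $n-N=w-v$. In both cases \eqref{eq:protocol} says that the function $y\mapsto\varphi(y+w-v)$ satisfies \eqref{eq:generating} with $\Gamma=4^c$. Since $N\geq v+m$, Proposition~\ref{prop:smooth} yields
\begin{equation}\label{eq:step}
|\varphi(w+m)-\varphi(w)|\lesssim\frac{m^2(c+k)}{\min\{w+m,n-w\}}.
\end{equation}

Now suppose that the protocol computes $f$. To prove \eqref{eq:lower} we may assume that $\gamma:=\gamma_k(f)\geq2$. Let $a<b$ attain the maximum in its definition and put $M=\min\{b,n-a\}$, so that $b-a=M/\gamma\leq M/2$. For $w=a,a+m,\ldots,b-m$ the denominator in \eqref{eq:step} is at least $M-(b-a)\geq M/2$. Summing over these $w$ gives
\[ \frac13\leq|\varphi(b)-\varphi(a)|\lesssim\frac{b-a}m\cdot\frac{m^2(c+k)}M=\frac{m(c+k)}\gamma. \]
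Thus $\beta_k(f)\lesssim c+k$, which is \eqref{eq:lower}.

\subsection{Upper bounds}
Write $w=|\sigma(x)|$ and $\gamma=\gamma_k(f)$. If $m>n$, let $k_0$ be the least integer with $2^{k_0-1}>n$. The first $k_0$ players all see $x_{k_0+1},\ldots,x_k$ and can absorb these strings into $x_1$. By Lemma~\ref{lemma:shares} they find $w$ at a cost of $O(\log^2n)$.

So assume that $m\leq n$. The players first compute $w$ modulo $m$, which determines $f(w)$ if $\gamma=0$. Otherwise $\gamma\geq1$ and we set $\varepsilon=1/(8\gamma)$. They apply Proposition~\ref{prop:count}(a) twice, the second time with $x_1$ complemented. With probability at least $4/5$ this produces estimates $w_0$ of $w$ and $w_1$ of $n-w$, each with relative error at most $\varepsilon$. Let $\widetilde w=w_0$ if $w_0\leq w_1$, and let $\widetilde w=n-w_1$ otherwise.

Write $\nu(y):=\min\{y,n-y\}$. If $w_0\leq w_1$, then $(1-\varepsilon)w\leq(1+\varepsilon)(n-w)$, and hence $w\leq2\nu(w)$. The other case is symmetric, so in both cases
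\[ |\widetilde w-w|\leq\frac{\nu(w)}{4\gamma}. \]
Player $1$ chooses any $y\in D$ with $y\equiv w$ and $|\widetilde w-y|\leq\nu(y)/(4\gamma)$, and answers $f(y)$. The true weight is such a number. If two such numbers $a<b$ had $f(a)\neq f(b)$, then
\[ b-a\leq\frac{\nu(a)+\nu(b)}{4\gamma}\leq\frac{\min\{b,n-a\}}{2\gamma}\leq\frac{b-a}2, \]
which is impossible. Hence the answer is correct. Since $1+(\varepsilon m)^{-1}\sim\beta_k(f)$, we have proved \eqref{eq:upper}.

Finally, let $f$ be total and put $r=m\gamma$. The players apply Proposition~\ref{prop:count}(b) to $w$ and to $n-w$, at a cost of $O(\beta_k(f)\log^3n)$. They either learn $w$ or learn that $r<w<n-r$. If $a$ and $a+m$ both lie in this range, then $\min\{a+m,n-a\}>m\gamma$, and so $f(a)=f(a+m)$ by the definition of $\gamma$. In this range $f(w)$ is therefore determined by the residue of $w$. The proof of Theorem~\ref{thm:main} is complete.

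\subsection{The corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:ghd}]
Every pair in the definition of $\gamma_k(f_{n,d})$ satisfies $b-a\geq\max\{2d,m\}$, so $\gamma_k(f_{n,d})\lesssim n/(d+m)$. If $d+m\leq n/2$, take $a=\lfloor n/2-d\rfloor$ and the least $b\geq n/2+d$ congruent to $a$. Then $b\leq n$ and $b-a\leq2d+m+1$, which gives $\gamma_k(f_{n,d})\gtrsim n/(d+m)$. If $d+m>n/2$, then $n/(d+m)\leq2$. In all cases
\[ \beta_k(f_{n,d})\sim1+\frac n{2^k(d+2^k)}, \]
and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Fix $z\in[-1,1]^n$ and set $u_j(s)=(1+(-1)^s\zeta z_j)/2$ for $\zeta\in\mathbb{C}$. The sum in \eqref{eq:protocol} becomes
\[ g(\zeta):=\sum_S\widehat q(S)\,\zeta^{|S|}\prod_{j\in S}z_j. \]
If $|\zeta|\leq1/m$, then $|\arg(u_j(1)/u_j(0))|\leq2\arctan|\zeta|\leq\pi/m$. So $\|u_j\|_{[k]}=1$ by \eqref{eq:sector}, and $|g(\zeta)|\leq4^c\leq e^{2c}$. If $\zeta$ is also real, then $g(\zeta)$ is an average of values of $q$ and lies in $[0,1]$. Lemma~\ref{lemma:twoconstants} gives $|g|\leq e$ on the disc of radius $(4mc)^{-1}=(2^{k+1}c)^{-1}$. Cauchy's estimate for the coefficient of $\zeta^\ell$ finishes the proof.
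\end{proof}

\section{Appendix}
The next lemma is a special case of the classical two-constants theorem. We include the short argument.

\begin{lemma}\label{lemma:twoconstants}
Let $\rho>0$ and $L\geq0$. Suppose that $g$ is holomorphic near the disc $|z|\leq\rho$, that $|g|\leq e^L$ on this disc, and that $|g|\leq1$ on $[-\rho,\rho]$. Then
\[ |g(z)|\leq\exp\big(2L|\operatorname{Im}z|/\rho\big)\quad\text{for}\quad|z|\leq\rho/2. \]
\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and $\operatorname{Im}z\geq0$. The function
\[ h(z):=\frac2\pi\arg\frac{1+z}{1-z}=\frac2\pi\arctan\frac{2\operatorname{Im}z}{1-|z|^2} \]
is bounded and harmonic in the upper half-disc. Its boundary values are $0$ on the diameter and $1$ on the semicircle. Hence $\log|g|-Lh$ is subharmonic, bounded above, and nonpositive on the boundary away from $\pm1$. By the extended maximum principle it is nonpositive in the half-disc. For $|z|\leq1/2$ we have $h(z)\leq\frac{16}{3\pi}\operatorname{Im}z\leq2\operatorname{Im}z$.
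\end{proof}

\begin{thebibliography}{99}
\bibitem{acfn} A. Ada, A. Chattopadhyay, O. Fawzi, P. Nguyen, \emph{The NOF multiparty communication complexity of composed functions}, Comput. Complexity 24 (2015).
\bibitem{bgkl} L. Babai, A. G\'al, P. G. Kimmel, S. V. Lokam, \emph{Communication complexity of simultaneous messages}, SIAM J. Comput. 33 (2003).
\bibitem{bns} L. Babai, N. Nisan, M. Szegedy, \emph{Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs}, J. Comput. System Sci. 45 (1992).
\bibitem{bbbll} T. Bannink, J. Bri\"et, H. Buhrman, F. Labib, T. Lee, \emph{Bounding quantum-classical separations for classes of nonlocal games}, Proc. STACS 2019.
\bibitem{bl} A. Bhowmick, S. Lovett, \emph{Nonclassical polynomials as a barrier to polynomial lower bounds}, Proc. CCC 2015.
\bibitem{bhmt} G. Brassard, P. H{\o}yer, M. Mosca, A. Tapp, \emph{Quantum amplitude amplification and estimation}, Contemp. Math. 305 (2002).
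\bibitem{bcw} H. Buhrman, R. Cleve, A. Wigderson, \emph{Quantum vs. classical communication and computation}, Proc. STOC 1998.
\bibitem{cr} A. Chakrabarti, O. Regev, \emph{An optimal lower bound on the communication complexity of Gap-Hamming-Distance}, SIAM J. Comput. 41 (2012).
\bibitem{cfl} A. K. Chandra, M. L. Furst, R. J. Lipton, \emph{Multi-party protocols}, Proc. STOC 1983.
\bibitem{chhl} E. Chattopadhyay, P. Hatami, K. Hosseini, S. Lovett, \emph{Pseudorandom generators from polarizing random walks}, Theory Comput. 15 (2019).
\bibitem{chlltv} E. Chattopadhyay, P. Hatami, C. H. Lee, S. Lovett, A. Tal, E. Viola, \emph{Exponential correlation bounds for polynomials}, arXiv:2609.28839.
\bibitem{fm} P. Flajolet, G. N. Martin, \emph{Probabilistic counting algorithms for data base applications}, J. Comput. System Sci. 31 (1985).
\bibitem{gks} B. Ghazi, P. Kamath, M. Sudan, \emph{Communication complexity of permutation-invariant functions}, Proc. SODA 2016.
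\bibitem{gstw} U. Girish, M. Sinha, A. Tal, K. Wu, \emph{Fourier growth of communication protocols for XOR functions}, arXiv:2307.13926.
\bibitem{gr} V. Grolmusz, \emph{The BNS lower bound for multi-party protocols is nearly optimal}, Inform. and Comput. 112 (1994).
\bibitem{ghyy} Z. Guan, Y. Huang, P. Yao, Z. Ye, \emph{Quantum and classical communication complexity of permutation-invariant functions}, Proc. STACS 2024.
\bibitem{kr} I. Kremer, \emph{Quantum communication}, Master's thesis, Hebrew University of Jerusalem, 1995.
\bibitem{lss} T. Lee, G. Schechtman, A. Shraibman, \emph{Lower bounds on quantum multiparty communication complexity}, Proc. CCC 2009.
\bibitem{sh} A. A. Sherstov, \emph{Communication lower bounds using directional derivatives}, J. ACM 61 (2014).
\bibitem{sz} Y. Shi, Z. Zhang, \emph{Communication complexities of symmetric XOR functions}, Quantum Inf. Comput. 9 (2009).
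\bibitem{vw} E. Viola, A. Wigderson, \emph{Norms, XOR lemmas, and lower bounds for polynomials and protocols}, Theory Comput. 4 (2008).
\bibitem{wwy} H. Wang, P. Wu, G. Yang, \emph{Exponential quantum advantage in numbers-on-forehead communication}, arXiv:2609.40273.
\end{thebibliography}

\end{document}
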